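\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\bt}{\mathbf t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\om}{\underline{\omega}}
\newcommand{\Rps}{R^{\mathrm{ps}}}
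\newcommand{\Sred}{S^{\mathrm{red}}}
\newcommand{\Zur}{Z^{\mathrm{ur}}}
\newcommand{\Zab}{Z^{\mathrm{ab}}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Special fibres of deformation rings]{Special fibres of potentially semi-stable deformation rings in the scalar semi-simplification case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a two-dimensional mod $p$ representation of $G_{\Qp}$ with scalar semi-simplification, $p>2$, we refine the Breuil-M\'ezard equality of cycles to statements about schemes. If the representation is unramified up to twist, we decide for every Hodge type whether the potentially semi-stable deformation ring is Cohen-Macaulay. For a large class of types we show that the multiplicity determines the special fibre itself, up to two possibilities if it is divisible by $2p$.
\end{abstract}
\maketitle

\section{Introduction}
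Fix an odd prime $p$ and a finite extension $L/\Qp$, and write $\OO$, $\varpi$, $k$ for its integers, a uniformizer and its residue field. Let $\rho\colon G_{\Qp}\to\GL_2(k)$ be continuous and upper triangular, with the same character $\chi$ in both diagonal entries. A Hodge type $\bt=(\mathbf w,\tau,\psi)$ consists of integers $\mathbf w=(a,b)$ with $a<b$, an inertial type $\tau$ and a character $\psi\colon G_{\Qp}\to\OO^\times$. Let $\epsilon$ be the cyclotomic character and $\omega$ its reduction. In our normalization, if $\theta$ has finite order, then $\theta\epsilon^b$ has weight $b$ and type $\theta|_{I_{\Qp}}$. We write $R_\rho(\bt)$ for Kisin's reduced $\OO$-flat quotient of the framed deformation ring $R^\square_\rho$ whose points are the potentially semi-stable lifts with weights $\mathbf w$, type $\tau$ and determinant $\psi\epsilon$ \cite{Ki1}. Throughout we assume $R_\rho(\bt)\ne0$.

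Put $K=\GL_2(\Zp)$ and $\sigma(\mathbf w,\tau)=\sigma(\tau)\otimes\Sym^{b-a-1}L^2\otimes\det^a$, where $\sigma(\tau)$ is the $K$-type of \cite{He}. Let $m(\bt)$ be the multiplicity of $\lambda=\Sym^{p-2}k^2\otimes\chi\circ\det$ in the reduction of $\sigma(\mathbf w,\tau)$. Sander \cite{Sa2} proved by local methods that $R_\rho(\bt)$ has dimension $5$ and that
\begin{equation}\label{BM}
z_4\big(R_\rho(\bt)/\varpi\big)=m(\bt)\,z(\rho)
\end{equation}
for a cycle $z(\rho)$ independent of $\bt$. This identity does not see embedded components, nor the way in which $z(\rho)$ is thickened. We study both.

Let $n(\bt)\in\{0,1,2\}$ be the number of distinct characters $\theta\subset\tau$ that extend to $G_{\Qp}$ and satisfy $\theta\epsilon^b\equiv\chi \bmod\varpi$ on $I_{\Qp}$. Among the lifts of $\rho\otimes\chi^{-1}$ in characteristic $p$ with trivial determinant, let $\Zur$ be the locus of the unramified ones, and let $\Zab\supset\Zur$ be the locus of those with abelian image and unipotent inertia. If $\rho\otimes\chi^{-1}$ is ramified, $\Zur$ is empty. Otherwise it is irreducible of dimension $3$.

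\begin{Theorem}\label{main1}
Let $p>2$ and let $\bt$ be a Hodge type.
\begin{enumerate}
\item[(i)] If $n(\bt)=0$, or if $\tau$ is scalar and $p^2-1$ divides $b-a$, then $R_\rho(\bt)$ is Cohen-Macaulay.
\item[(ii)] In all other cases with $n(\bt)=1$, the non-Cohen-Macaulay locus of $R_\rho(\bt)$ is $\Zur$. If $\Zur\neq\emptyset$, then $R_\rho(\bt)$ has depth $4$ and $\Zur$ is the only embedded component of $R_\rho(\bt)/\varpi$.
\item[(iii)] If $n(\bt)=2$, the non-Cohen-Macaulay locus contains $\Zur$ and is contained in $\Zab$.
\end{enumerate}
In particular, if $\rho\otimes\chi^{-1}$ is unramified, then $R_\rho(\bt)$ is Cohen-Macaulay exactly in case \textup{(i)}.
\end{Theorem}

\begin{Theorem}\label{main2}
Consider the Hodge types $\bt$ for which $\tau$ is either scalar with $n(\bt)=0$, or a sum of two characters that do not extend to $G_{\Qp}$. Let $\bt,\bt'$ be two of them. If $m(\bt)<m(\bt')$, then
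\[\Spec R_\rho(\bt)/\varpi\subset\Spec R_\rho(\bt')/\varpi\]
as closed subschemes of $\Spec R^\square_\rho$. If $m(\bt)=m(\bt')$ is not divisible by $2p$, the two subschemes are equal. For each multiplicity divisible by $2p$, at most two subschemes occur.
\end{Theorem}

The Breuil-M\'ezard conjecture \cite{BM} for $\GL_2(\Qp)$ is a theorem; for $p>2$ see \cite{Ki2,Pa2,HT,Sa2,Tu}. Sander \cite{Sa1} found crystalline rings that are not Cohen-Macaulay, in a weight where all lifts are reducible; see also \cite{Sn}. Tame types with $b-a=1$ are treated explicitly in \cite{LMM}. The closest earlier result in arbitrary weight is due to Hu and Pa\v{s}k\=unas \cite{HP}. They prove the Cohen-Macaulay property for non-scalar principal series types when $\rho$ has scalar endomorphisms (with one exception for $p=3$), or is split generic without reducible lifts of the given type. They name the intersection of the reducible and irreducible loci as the obstacle to going further. In Section 3 we adapt their use of coefficient systems, which goes back to \cite{Vi}, and add a parity argument that controls this intersection.

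For the other types our proof is global. We patch coherent cohomology as in \cite{CG} and obtain cyclic modules from the $q$-expansion principle. Emerton and Bao \cite{Bao} used this idea for crystalline rings with the trace of Frobenius adjoined. The new ingredients are a family of vector bundles for which no Hecke operator at $p$ is needed, and two computations at the supersingular points (Lemmas \ref{chain} and \ref{steinberg}). The cases that we leave open are listed in Remark \ref{open}.

\section{Reducible lifts}
We are free to enlarge $L$ and to assume $\chi=1$. Twisting by the square root of $\psi\epsilon$ that is trivial modulo $\varpi$, we regard $R_\rho(\bt)$ as a quotient of the ring $R_\rho$ of lifts with determinant $1$. Lifts factor through the maximal pro-$p$ quotient of $G_{\Qp}$, which is free on an inertial element $\gamma$ and a Frobenius element $\delta$. We write them as
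\[\gamma\mapsto\sqrt{1+X^2}+X,\qquad\delta\mapsto\sqrt{1+Y^2}+Y\]
with traceless matrices $X,Y$. The pseudo-deformation ring is $\Rps=\OO\br{t_1,t_2,t_3}$, where $t_1=X^2$, $t_2=Y^2$ and $2t_3=XY+YX$ \cite[\S9]{Pa1}. Let $\OO[X,Y]$ be the polynomial ring in the six entries and put
\[S=\Rps\otimes_{\OO[t_1,t_2,t_3]}\OO[X,Y].\]
Then $R_\rho$ is the completion of $S$ at the point $\rho$. It is regular of dimension $7$ and flat over $\Rps$ \cite[Prop.~3.1]{Sa2}. A lift is absolutely irreducible if and only if $t_3^2\ne t_1t_2$, and on this locus $S$ is smooth over $\Rps$. We have $\Zur=V(\varpi,X)$ and $\Zab=V(\varpi,t_1,XY-YX)$.

Let $\theta_i$, $1\le i\le n=n(\bt)$, be the characters counted by $n(\bt)$. Put
\[\xi_i=\theta_i\epsilon^b(\psi\epsilon)^{-1/2},\qquad s_i=\tfrac12\big(\xi_i(\gamma)-\xi_i(\gamma)^{-1}\big),\qquad f(x)=\prod_i(x-s_i).\]
The characters $\xi_i$ and $\xi_1\xi_2$ have infinite order on inertia, so $s_i\ne0$ and $s_1\neq\pm s_2$. Every extension of a de Rham character of weight $a$ by one of weight $b$ is de Rham, and a de Rham extension in the opposite order splits. Hence the reducible lifts of type $\bt$ are those with a stable line on which $X$ acts by a root of $f$.

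Let $\tilde B$ be the quotient of $S[x,y]$ by the $2\times2$ minors of the $4\times 2$ matrix $\binom{X-x}{Y-y}$. Its equations are $x^2=t_1$, $y^2=t_2$ and $(X-x)(Y+y)=0$. The last one says that $xy=t_3$ and $2(xY-yX)=XY-YX$. Put $B=\tilde B/f(x)$ and let $\Sred$ be the image of $S$ in $B$.

\begin{Lemma}\label{red}
The ring $\tilde B\otimes_SR_\rho$ is Cohen-Macaulay of dimension $6$ and flat over $\OO\br{x,y}$. The ring $\Sred\otimes_SR_\rho$ defines the reduced closure of the reducible lifts of type $\bt$. If $n=1$, then $B/\Sred\cong S/(X,s_1)$. If $n=2$, then $B/\Sred$ is supported in $\Zab$.
\end{Lemma}

\begin{proof}
The fibre at $\varpi=x=y=0$ consists of pairs of nilpotent matrices with a common kernel, and has dimension $3$. So the minors have the maximal possible codimension $3$ in $R_\rho\br{x,y}$. The first claim follows from \cite[Thms.~18.16, 18.18]{Ei}. Thus $B\otimes R_\rho$ is $\OO$-flat. Its generic fibre is regular, because $X$ has distinct eigenvalues there. This gives the second claim.

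If $n=1$, then $B$ is the quotient of $S\oplus Sy$ by the ideal generated by $t_1-s_1^2$ and the entries of $(X-s_1)(Y+y)$. Hence $B/\Sred=S/(X-s_1)=S/(X,s_1)$. If $n=2$, then $B/\Sred$ is generated by $x$ and $y$, which satisfy $xY=yX$. It is therefore killed by the entries of $XY-YX$. The relations $f=xf=yf=0$ show that $s_1+s_2$ kills $x$ and that $t_1+s_1s_2$ kills $x$ and $y$. The quotient by $x$ is killed by $X$, hence by $s_1s_2$.
\end{proof}

Let $\ii\subset\Rps$ be the ideal of functions vanishing on all absolutely irreducible representations of type $\bt$.

\begin{Lemma}\label{glue}
We have $R_\rho(\bt)=S(\bt)\otimes_SR_\rho$, where $S(\bt)$ is the image of $S$ in $S/\ii S\times B$. In particular there is an exact sequence
\begin{equation}\label{seq}
0\to\ii\Sred\to S(\bt)\to S/\ii S\to0.
\end{equation}
\end{Lemma}

\begin{proof}
Being flat and complete, $R_\rho$ is topologically free over $\Rps$. So $\ii R_\rho=\bigcap\mathfrak pR_\rho$, where $\mathfrak p$ runs over the primes of the irreducible representations of type $\bt$. Each $R_\rho/\mathfrak p$ is $\OO$-flat with regular generic fibre. Thus $\ii R_\rho$ is the ideal of the irreducible lifts of type $\bt$, and we conclude by Lemma \ref{red}.
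\end{proof}

\begin{Remark}\label{trivial}
It suffices to prove Theorems \ref{main1} and \ref{main2} for the trivial $\rho$. Indeed, they are statements about the supports of the modules $\Ext^i_S(S(\bt),S)$, $i\geq3$, and $(I+I')/I$, where $I,I'$ are the ideals of two special fibres. The irreducible components of these supports are stable under conjugation. So each component through $\rho$ also passes through the trivial representation.
\end{Remark}

\section{Locally algebraic vectors}
In this section $\tau=\theta\oplus\theta'$, where $\theta\ne\theta'$ extend to $G_{\Qp}$, and $R=R_\rho$ for the trivial $\rho$. Let $G=\GL_2(\Qp)$, with upper triangular subgroup $P$ and diagonal torus $T$. Let $\Omega$ be an injective envelope of $\pi=\Ind_P^G1\otimes\omega^{-1}$ among the locally finite smooth representations with central character $\psi$. Put $\tilde P=\Omega^\vee$, $\tilde E=\End(\tilde P)$ and $\Pi=\Hom^{\rm cont}_\OO(\tilde P,L)$, with unit ball $\Pi^0$. For a lattice $\Theta$ in a finite-dimensional representation of $K$, let $M(\Theta)$ be the Pontryagin dual of $\Hom_K(\Theta,\Omega)$. Put $V=\sigma(\mathbf w,\tau)$. We use the following known facts.
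\begin{enumerate}
\item[(a)] The $\Rps$-algebra $\tilde E$ has generators $x,y$ and relations $x^2=t_1$, $y^2=t_2$, $xy+yx=2t_3$. The functor $\Hom(\tilde P,-)$ identifies the dual of the block $\{\pi\}$ with the compact $\tilde E$-modules \cite[\S9]{Pa1}. The element $z=xy-yx$ anticommutes with $x$ and $y$, we have $z^2=4(t_3^2-t_1t_2)$, and $E_0:=\tilde E/z=\OO\br{x,y}$.
\item[(b)] The restriction $\Omega|_K$ is injective \cite[\S5]{Pa2}. Hence by \cite[Lemma 2.6]{Sa2} and its proof there is $c\in\mm_{\Rps}$ such that every $M(\Theta)$ is finite free over $\OO\br c$. If $\Theta$ is a lattice in $V$, then $R$ acts on $R^2\otimes_{\tilde E}M(\Theta)$ through a faithful action of $R_\rho(\bt)$. Moreover $V$ occurs at most once in the Banach representation attached to a point of $R[1/p]$ \cite[Prop.~4.3, Thm.~4.10]{Sa2}.
\item[(c)] Let $J$ be an injective envelope of $1\otimes\omega^{-1}$ in the analogous category for $T$. Then $\Ind_P^GJ\subset\Omega$ is stable under $\tilde E$, which acts on it through an isomorphism $E_0\cong\End_T(J)$ \cite[\S\S7.1, 9]{Pa1}. By compatibility with Colmez' functor this isomorphism is given by class field theory, up to a twist. So $\OO\br x$ is the image of $\OO\br{T\cap K}$.
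\end{enumerate}
Fix a lattice $\Theta\subset V$ and let $\fa\subset\tilde E$ be the annihilator of $M=M(\Theta)$.

\begin{Lemma}\label{ann}
We have $\fa=\ii\tilde E\cap(z,f(x))$.
\end{Lemma}

\begin{proof}
By (b), all associated primes $\mathfrak q\subset\Rps$ of $M$ have dimension $2$ and do not contain $p$. After inverting $z^2$ the algebra $\tilde E$ is Azumaya, and (b) and Lemma \ref{glue} give $\fa=\ii\tilde E$ there.

Suppose $z^2\in\mathfrak q$, and complete at a general closed point of $V(\mathfrak q)[1/p]$. The split lift above this point lies in the support of $R^2\otimes M$. So it has type $\bt$, and $x$ has eigenvalues $\pm s_i$ for some $i$. Let $e_\pm$ be the corresponding idempotents. Near a non-split lift whose stable line has eigenvalue $\pm s_i$, the right module $R^2$ is isomorphic to $R\otimes e_\pm\tilde E$. Hence $R^2\otimes M\cong R\otimes e_\pm M$ there. Only the lift with sign $+$ has type $\bt$, and $R_\rho(\bt)$ is reduced. So $e_-M=0$ and $\mathfrak q$ kills $e_+M$. As $ze_+=e_-z$, the annihilator of $M_{\mathfrak q}$ is $(z,x-s_i)$. By (b) every $i$ occurs.
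\end{proof}

\begin{Proposition}\label{tree}
The sequence $\varpi,c$ is regular on $\tilde E/\fa$. The image $\fc$ of $\fa$ in $E_0$ is generated by an ideal $\fc_0$ of $\OO\br x$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Let $p^r$ be the conductor of $\theta/\theta'$. Let $K_r$ be the principal congruence subgroup of level $p^r$, and let $I_r$ be generated by $K_r$ and $g_p^{-1}K_rg_p$, where $g_p=\mathrm{diag}(p,1)$. Write $V=W\otimes\sigma$ with $W=\Sym^{b-a-1}L^2\otimes\det^a\otimes\theta'\circ\det$, and put $V_0=V$, $V_1=W\otimes\sigma^{I_r}$. The $V$-isotypic vectors of $\Pi$ generate a representation $W\otimes\Sigma$ of $G$. Here $\Sigma$ is smooth and lies in the Bernstein component with type $\sigma$. Every irreducible representation in this component has $K_r$-invariants $\sigma$. Hence
\[D_0=W\otimes\Sigma^{K_r},\qquad D_1=W\otimes\Sigma^{I_r}\]
are the spaces $V_i\otimes\Hom_K(V,\Pi)$. Let $\Theta_i$ be the image of $\OO\br K$ in $\Hom(V_i,V)$ and put $D_i^0=D_i\cap\Pi^0$. Then $\bar D_i:=D_i/D_i^0=M(\Theta_i)^\vee$. In particular $\bar D_0\subset\Omega$ is the set of vectors killed by the annihilator of $V$ in $\OO\br K$.

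The inclusion $\bar D_1\subset\bar D_0$ defines an equivariant coefficient system on the tree of $G$. Let $H$ be its homology in degree $0$. On systems with injective transition maps this homology is an exact functor. So by (b), $H[\varpi]$ is $c$-divisible, and for $c_0\in\varpi\OO$ we have
\begin{equation}\label{fibre}
H[\varpi,c]=H_0\big(D^0[c-c_0]\big)/\varpi .
\end{equation}

\emph{Step 2} (compare \cite{Hu}). Put $\mathbf n(i)=\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)$ and $U=\sum_{i=0}^{p-1}\mathbf n(i)g_p$. We claim that a finite submodule $F\subset H^{\mathbf n(\Zp)}$ on which $U$ is bijective lies in $\bar D_1$.

Removing the edge that carries $\bar D_1$ cuts the tree into two halves. Let $H^+$ be the span of the vertex spaces of the half containing the vertex fixed by $K$, and $H^-$ that of the other half. Then $H^+\cap H^-=\bar D_1$. For large $l$ we have $g_p^{\pm l}F\subset H^\pm$, so $F=U^lF\subset H^+$. For $h\in F$ we then get
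\[h=g_p^{-l}U^lh-\sum_{0<i<p^l}\mathbf n(i/p^l)h\in H^-,\]
which proves the claim.

For $j\in J$ let $h_j\in\Ind_P^GJ$ be the function supported on $Pw\mathbf n(\Zp)$ with value $j$ on $w\mathbf n(\Zp)$, where $w$ is the Weyl element. Then $Uh_j=h_{j'}$ with $j'=\mathrm{diag}(1,p)j$. So the claim applies to these vectors.

\emph{Step 3.} We show that $H\to\Omega$ is injective. By Lemma \ref{ann} we can choose $c_0$ such that $(\tilde E/(\fa,c-c_0))[1/p]$ is semi-simple. After enlarging $L$, $W\otimes\Sigma[c-c_0]$ is then by (b) a finite direct sum of locally algebraic principal series. Each of them lies in an irreducible admissible Banach subrepresentation of $\Pi$. Their universal unitary completions are admissible and irreducible, by \cite[\S5.3]{BB} and, in the ordinary case, \cite[Prop.~2.2.1]{BE}. So every finitely generated $G$-lattice in $W\otimes\Sigma[c-c_0]$ is commensurable with the one induced by $\Pi^0$.

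By \cite{SS}, $H_0(D^0[c-c_0])$ is such a lattice. Hence \eqref{fibre} has finite length, with all constituents $\pi$. If the kernel of $H\to\Omega$ were non-zero, it would contain $\pi$. By Step 2 it would then meet $\bar D_1$, which is impossible.

\emph{Step 4.} Now $H$ is an $\tilde E$-stable subrepresentation of $\Omega$ with annihilator $\fa$, so $H=\Omega[\fa]$ by (a). Since $H[\varpi]$ is $c$-divisible, $c$ is injective on $\tilde E/(\fa,\varpi)$. Next, $\fc$ kills $j\in J$ if and only if $h_j\in H$. By Step 2 this holds if and only if $h_j\in\bar D_0$, that is, if the annihilator of $V$ in $\OO\br K$ kills $h_j$. The values of $h_j$ on $K$ are $0$ or translates of $j$ under $T\cap K$. So this condition says that $j$ is killed by a certain ideal of $\OO\br{T\cap K}$, and we conclude by (c).
\end{proof}

Put $\fd=\ii E_0$, so that $\fc=\fd\cap(f)$. Let $\iota$ be the involution $(x,y)\mapsto(-x,-y)$ of $E_0$. Its ring of invariants is $\Rps/z^2$, so $\fd$ is generated by $\iota$-invariant elements.

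\begin{Proposition}\label{ps}
Theorem \ref{main1} holds for the types of this section.
\end{Proposition}

\begin{proof}
Lemma \ref{ann} gives exact sequences of $\Rps$-modules
\begin{gather*}
0\to\tilde E/\ii\xrightarrow{\ z\ }\tilde E/\fa\to E_0/\fc\to0,\\
0\to\tilde E/\fa\to\tilde E/\ii\oplus E_0/f\to E_0/(\fd,f)\to0.
\end{gather*}
By Proposition \ref{tree}, $\tilde E/\fa$ has depth $2$ and $y$ is regular on $E_0/\fc$. Hence $\Rps/\ii$ is zero or Cohen-Macaulay of dimension $2$, and $E_0/(\fd,f)$ is zero or has positive depth. By flatness and Lemma \ref{red}, $R/\ii R$ and $\ii B\otimes R$ are zero or Cohen-Macaulay of dimension $5$. Put $\mathcal N=\ii B/\ii\Sred$. This module is supported in $\Zab$, which has dimension $3$, and \eqref{seq} gives
\[\Ext_R^i(R_\rho(\bt),R)\cong\Ext_R^{i+1}(\mathcal N\otimes R,R)\qquad(i\ge3).\]
So the non-Cohen-Macaulay locus is the support of $\mathcal N$. If $n=0$ we are done.

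Let $n\ge1$. Since $R_\rho(\bt)[1/p]$ is regular \cite[Thm.~3.3.8]{Ki1}, the reducible and irreducible components are disjoint in characteristic $0$. Thus $(\fd,f)$ contains a power of $\varpi$, and the values of $\fd$ at $(s_1,0)$ form a non-zero ideal $(\eta)\subset\OO$. Setting $y=0$, we see that $\fc_0$ lies in the ideal generated by the series $g(x,0)$ with $g\in\ii$. These series are even, hence congruent to $g(s_1,0)$ modulo $x^2-s_1^2$. As $\fc_0$ vanishes at $s_1$, we obtain
\begin{equation}\label{parity}
\fc\subset\big(\eta(x-s_1),\,x^2-s_1^2\big).
\end{equation}

Suppose $n=1$. The image of $\fd$ in $E_0/f=\OO\br y$ is an unmixed ideal containing a power of $\varpi$, so it is $(\eta)$. Choose $g\in\ii$ mapping to a generator. Then $\fd=(g)+\fc$. Since $g(-s_1,y)=g(s_1,-y)$ is $\eta$ times a unit, $\eta(x-s_1)$ lies in $(g,x^2-s_1^2)$. By \eqref{parity} we get $\fd\subset(g,x^2-s_1^2)$, and taking $\iota$-invariants gives $\ii\subset(g,t_1-s_1^2,z^2)$. Hence $\ii\Sred$ is generated by $g$, which is not a zero divisor in $B\otimes R$. Therefore $\mathcal N\otimes R\cong R/(X,s_1)$. This module is Cohen-Macaulay of dimension $3$ with support $\Zur$, which proves (ii).

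Suppose $n=2$. Map $S$ to $E_0$ by $X\mapsto\mathrm{diag}(x,-x)$, $Y\mapsto\mathrm{diag}(y,-y)$, and let $\mathfrak p$ be the preimage of $(\varpi,x)$. The conjugates of $\mathfrak p$ are dense in $\Zur$, so we have to show $\mathcal N_{\mathfrak p}\ne0$. Assume the contrary. There is a map $B\to E_0/f\times E_0/\iota f$ sending $x,y$ to $(x,-x),(y,-y)$. It shows that, after localizing at $(\varpi,x)$, the image of $\fd$ in this product contains $(g,0)$ for all $g\in\ii$. This means that $\fd=\fc+\iota\fc$ after localizing. The right hand side is extended from $\OO\br x$, so its associated primes lie in $(\varpi,x)$, and the equality holds in $E_0$. Now evaluate at $(-s_1,0)$. The left hand side gives $(\eta)$. By \eqref{parity} the right hand side lands in $(s_1\eta)$, a contradiction.
\end{proof}

\section{Modular forms modulo $p$}
Choose primes $\ell_1\equiv-1\bmod 12p$ and $\ell_2\equiv1\bmod4p\ell_1$, and put $N=\ell_1\ell_2$. By the R\'edei-Reichardt criterion, $\QQ(\sqrt{-N})$ has a class character of order $4$. Its theta series $\phi$ has weight one and level $N$. The associated representation $\bar\varrho\colon G_\QQ\to\GL_2(k)$ has dihedral image of order $8$. Since $p$ splits in $\QQ(\sqrt{-\ell_1},\sqrt{\ell_2})$, the restriction $\bar\varrho|_{G_{\Qp}}$ is unramified and scalar, and $T_p\phi=\pm2\phi$. Moreover $\bar\varrho$ stays absolutely irreducible over $\QQ(\zeta_p)$.

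Let $\Gamma\subset\Gamma_0(N)$ be the subgroup with square diagonal entries modulo $N$. It is torsion-free and has only regular cusps. Let $Q$ be a finite set of primes $\ell\equiv1\bmod p$, prime to $N$, at which $\bar\varrho(\mathrm{Frob}_\ell)$ has distinct eigenvalues, one of which we choose. Let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{\ell\in Q}\mathbb F_\ell^\times$. Let $C_{0,Q}$ be the compact modular curve over $\OO$ of level $\Gamma\cap\Gamma_0(Q)$, and $C_Q\to C_{0,Q}$ the usual \'etale $\Delta_Q$-cover. We write $\om$ for the Hodge bundle and $\infty$ for the divisor of all cusps.

The Hecke algebra is generated by the diamond operators and the $T_\ell$ or $U_\ell$ for all $\ell\ne p$. Let $\mm$ be its maximal ideal attached to the $Q$-stabilization $\phi_Q$ of $\phi$. Unless a curve is specified, statements about cohomology refer to both curves and all $Q$.

We regard forms modulo $p$ as functions on the Igusa curve \cite[\S5]{Gr}. At a supersingular point its completed local ring is $\bar k\br v$, with an action of the units $\OO_D^\times$ of the quaternion division algebra over $\Qp$. We take $v$ to be an eigenvector of $\mu_{p^2-1}\subset\OO_D^\times$; its character is faithful. Then $u=v^{p-1}$ is a parameter on the modular curve, and forms of weight $w$ lie in $v^{-w}\bar k\br u$. The differential $dq/q$ vanishes to order $p$. The derivation $\vartheta=q\,d/dq$ satisfies $\vartheta^p=\vartheta$ and commutes with $\OO_D^\times$ up to a character.

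A \emph{lattice} is an open, bounded, $\OO_D^\times$-stable subspace $\cD$ of $v^{-1}\bar k(\!(u)\!)$ modulo $p$-th powers. Let $\cS(\cD)$ be the sheaf of functions of weight $1$ modulo $p-1$, taken modulo $p$-th powers, that are regular at the ordinary points, vanish at the cusps and lie in $\cD$ at the supersingular points. Each class has a unique representative whose $q$-expansion involves only exponents prime to $p$. We call the sum of the $\mu_{p^2-1}$-eigenspaces with the characters of $v^{-1}$ and $v^{-p}$ the \emph{relevant part}.

\begin{Lemma}\label{chain}
The relevant part of $\bar k(\!(v)\!)/\bar k(\!(v^p)\!)$ has a topological basis of eigenvectors $(b_j)_{j\in\ZZ}$, with $b_1=v^{-1}$ and $b_0=v^{p^2-p-1}$, such that the following holds. For every lattice $\cD$ there is an integer $m=m(\cD)$ such that
\begin{enumerate}
\item[(1)] the relevant part of $\cD$ is spanned by the $b_j$ with $j\le m$, or
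\item[(2)] $2p\mid m$ and it is spanned by the $b_j$ with $j\le m+1$, $j\ne m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g\in\OO_D^\times$ be one plus a uniformizer. It lifts modulo $u^2$ but not modulo $u^3$ \cite{Ke}, so $g(v)=v(1+tu+\cdots)$ with $t\ne0$. Write $g(v^e)=v^e\sum_ic_i(e)u^i$. Then $c_1(e)=et$ and $c_p(e+p)=c_p(e)+t^p$. Up to a non-zero constant we have $\vartheta v^e=ev^{e-p-1}(1+O(u^{p+1}))$. As $g$ commutes with $\vartheta$, we get $c_p(e)=c_p(e-p-1)$ for $p\nmid e$. Every $e$ prime to $p$ can be written uniquely as
\[e=i(p+1)+pl,\qquad1\le i\le p-1,\quad l\in\ZZ,\]
and we conclude that $c_p(e)=lt^p$.

The classes $b_{i,l}=\vartheta^{p-1-i}v^{p^2-1+pl}$ have leading exponent $i(p+1)+pl$, so they form a topological basis of $\bar k(\!(v)\!)/\bar k(\!(v^p)\!)$. We have $\vartheta b_{i,l}=b_{i-1,l}$ with $i$ taken modulo $p-1$. Each eigenspace has one basis vector for every $l$ in a class modulo $p+1$, and the exponents increase with $l$. So $\vartheta$ respects leading terms of eigenvectors.

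Suppose that a stable subspace contains an eigenvector with leading term $b_{i,l}$. Applying $g$ and projecting to eigenspaces, we find in it eigenvectors with leading terms
\[b_{i-1,l+2}\quad(\text{if }i\ge2),\qquad b_{i,l+p-1}\quad(\text{if }p\nmid l).\]
Translating the subspace by a power of $\vartheta$ removes the condition $i\ge2$. Since $p$ does not divide both $l$ and $l+2$, the two moves can be composed in some order. They lead to the next basis vector of the original eigenspace.

Let $b_{2s}$ and $b_{2s+1}$ be the relevant basis vectors with $l=-1-s(p+1)$ and $l=-p-s(p+1)$. We have shown that if $b_j$ is a leading term in $\cD$, then so is $b_{j-2}$, and so is $b_{j-1}$ unless $j\equiv1\bmod2p$. The lemma follows.
\end{proof}

Let $\bt_1$ be the tame cuspidal type with $\mathbf w=(0,1)$ for which $\sigma(\mathbf w,\tau)$ reduces to $\lambda$. For a type $\bt$ with $a=0$, let $\mu(\bt)$ be the number of newforms of tame level $\Gamma$ that lift $\bar\varrho$ and have weights $\mathbf w$ and type $\tau$ at $p$.

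\begin{Proposition}\label{forms}
We have $\mu(\bt_1)>0$. Let $\cD,\cD'$ be lattices.
\begin{enumerate}
\item[(i)] The space $H^0(\cS(\cD))[\mm]$ has dimension at most one.
\item[(ii)] If $m(\cD)\le0$, then $H^0(\cS(\cD))_\mm=0$. If $m(\cD)>0$, then $H^1(\cS(\cD))_\mm=0$ and $\dim H^0(C_{0,Q},\cS(\cD))_\mm=m(\cD)\mu(\bt_1)$.
\item[(iii)] If the relevant part of $\cD$ lies in $\cD'$, then $H^0(\cS(\cD))_\mm\subset H^0(\cS(\cD'))_\mm$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The eigenvalues determine the coefficients of index prime to $p$. So an eigenvector is a multiple of the class of $\phi_Q$, which proves (i).

For $\cD\subset\cD'$, the sections of $\cS(\cD')/\cS(\cD)$ are the forms on the definite quaternion algebra of discriminant $p$ with values in $\cD'/\cD$ \cite{Se}. This space is an exact functor of the coefficients, whose constituents are characters. Forms with values in a character lift to characteristic $0$. By Jacquet-Langlands they correspond to forms of weight $2$ and tame cuspidal or Steinberg type. By \eqref{BM} only $\bt_1$ contributes at $\mm$. So at most two characters contribute, each with dimension $\mu(\bt_1)$ on $C_{0,Q}$. A non-zero form of weight one does not vanish at all supersingular points. Thus $\phi$ and $\phi^p$ show that the characters of $v^{-1}$ and $v^{-p}$ do contribute. Hence $H^*(\cS(\cD))_\mm$ depends only on the relevant part of $\cD$, and (iii) follows by considering $\cD\cap\cD'$.

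The image $\cD^0$ of $v^{p-2}\bar k\br u$ is of kind (1) with $m=0$. The sheaf $\cS(\cD^0)$ is the cokernel of Frobenius on $\om^{2-p}(-\infty)$. On $H^1$, Frobenius is dual to $T_p$ in weight $p$. This is bijective at $\mm$ because $\bar\varrho|_{G_{\Qp}}$ is reducible \cite[Thm.~2.6]{Ed}. So $H^*(\cS(\cD^0))_\mm=0$. This gives (ii), except for kind (2) with $m=0$.

In that case it suffices to show that $b_0$ occurs in $\phi_Q$ at some supersingular point. In weight one, $T_p\phi_Q=\pm2\phi_Q$ differs from $U_p\phi_Q$ by a $p$-th power. So $v^{-1}$ occurs in $U_p\phi_Q$ at some point. Under $h\mapsto h\,dq/q$ the operator $U_p$ is the Cartier operator, up to Frobenius on the coefficients. The only term $v^e$ with $e\geq-1$ that can produce $v^{-1}$ is therefore $v^{p^2-p-1}=b_0$.
\end{proof}

\section{Vector bundles}
From now on $\tau$ is not one of the types of Section 3. Twisting by a global character that is trivial modulo $\varpi$, we assume $a=0$ and put $\kappa=b+1$. If $\tau=\theta\oplus\theta$, we may also assume that $\theta$ is tame. In this case $\kappa\ge3$ by \eqref{BM}, and $n(\bt)=1$ if and only if $\theta=1$, which forces $p-1\mid b$.

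Let $\sigma$ be the $K$-type that selects the newforms of type $\tau$. It is $\sigma(\tau)$ or its dual, according to normalization. Its restriction to $\mathbf n(\Zp)$ is multiplicity-free, and $\sigma=\sigma'\oplus\sigma''$, where $\sigma'$ is the sum of all characters of some exact order $p^r>1$. If $\tau$ is reducible and not scalar, then $\sigma''=0$. Otherwise $\sigma''$ is the sum of all characters of exact order $p^{r-1}$, with $r=1$ for scalar $\tau$ and $r\ge2$ for irreducible $\tau$. For supercuspidal types this is read off from the Kirillov model, see \cite{Ca,He}.

Let $C$ be one of our curves. Let $\varphi\colon\tilde C\to C$ be its normalization in the cover of full level a large power of $p$. We assume that $L$ contains enough roots of unity. For a lattice $\Theta\subset\sigma$ put
\[\cE_0=\Hom_K\big(\Theta,\varphi_*\om^\kappa(-\infty)\big).\]
This is a reflexive sheaf on a regular surface, hence a vector bundle. At a cusp with parameter $q$, the cover is given by extracting a $p$-power root of $q$. So the completion of $\cE_0$ is
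\begin{equation}\label{cusp}
\bigoplus_e\Hom(\Theta_e,\OO)\,q^e\,\OO\br q.
\end{equation}
Here $e\in p^{-r}\ZZ\cap(0,1]$ indexes the characters of $\mathbf n(\Zp)$ in $\sigma$, and $\Theta_e$ is the projection of $\Theta$ to the eigenline. The analogous description holds at an ordinary point, with $q$ the Serre-Tate parameter. In particular $\tilde C_k$ is reduced.

Along the ordinary locus the monodromy is upper triangular. So the completion of $\cE_0$ along this locus splits as $\cE'\oplus\cE''$, according to $\sigma=\sigma'\oplus\sigma''$. For $j\in\ZZ$ let $\cE_j$ be the vector bundle with the same generic fibre and with completion $\cE'\oplus\varpi^{-j}\cE''$. The Hecke operators act on its cohomology. Put
\[\Lambda_j=\cE_{j+1}/\cE_j,\qquad\cS_j=\cE_j/\varpi\cE_{j+1}.\]
There are exact sequences
\begin{equation}\label{layers}
0\to\Lambda_j\to\cE_j/\varpi\to\cS_j\to0,\qquad0\to\cS_{j-1}\to\cE_j/\varpi\to\Lambda_{j-1}\to0.
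\end{equation}
Since $\sigma$ is irreducible, a non-zero global section in characteristic $0$ has non-zero $\cE'$-component. Hence
\begin{equation}\label{bounded}
\text{the increasing sequence $H^0(\cE_j)$ is eventually constant.}
\end{equation}

\begin{Lemma}\label{vanish}
There is an integer $j_*$, independent of $Q$ and $\kappa$, with $H^1(\cE_{j_*})=0$.
\end{Lemma}

\begin{proof}
Let $\Theta^*$ be the dual lattice and $\mathcal F=\Hom_K(\Theta^*,\varphi_*\om^{2-\kappa})$. Contraction pairs $\cE_0$ with $\mathcal F$ into $\om^2(-\infty)=\Omega^1_C$. The diagonal torus of $K$ permutes the lines $\Theta_e$ in $\sigma'$ transitively, and likewise in $\sigma''$. So by \eqref{cusp} the pairing is a constant multiple of a perfect one on each of $\cE'$ and $\cE''$. For a suitable $j_*$ the two constants agree, and $\cE_{j_*}$ is the Serre dual of $\mathcal F$. Now $H^0(\mathcal F/\varpi)$ embeds into $\Hom(\Theta^*,H^0(\tilde C_k,\om^{2-\kappa}))$. This is zero for $\kappa>2$, as $\tilde C_k$ is reduced and $\om$ is ample. If $\kappa=2$, then $\tau$ is not scalar, and the sections are constants that vanish at the cusps.
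\end{proof}

\begin{Lemma}\label{identify}
There are lattices $\cD_j$, independent of $Q$, and Hecke-equivariant isomorphisms $\cS_j\cong\cS(\cD_j)$. If $\tau$ is irreducible, the same holds for the $\Lambda_j$.
\end{Lemma}

\begin{proof}
Consider the subgroup $\Zp^\times$ of the diagonal torus that fixes the $p$-power roots of unity on the Tate curve. It permutes the lines $\Theta_e\subset\sigma'$ transitively, with pro-$p$ stabilizer. So it has an eigenvector $w'$ that is a sum of generators of these lines and whose character is trivial modulo $\varpi$.

For a section $s$, the reduction of $s(w')$ is a function on a component of $\tilde C_k$. This component is a Frobenius twist of an Igusa curve \cite[Ch.~13]{KM}, and the function is invariant under the pro-$p$ part of the Igusa group. After the substitution $q^{1/p^r}\mapsto q$ it is a function on the Igusa curve of level $p$, with all exponents prime to $p$. The determinant condition on $\bt$ gives it weight $1$ modulo $p-1$. By the choice of $w'$, the Hecke operators act on its $q$-expansion by the usual formulas.

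By \eqref{cusp}, the map $s\mapsto s(w')$ identifies $\cS_j$ with the sheaf of all such functions away from the supersingular points. At a supersingular point the construction depends only on the $p$-divisible group. So the completed stalk is $\OO_D^\times$-stable and independent of the point and of $Q$. If $r\ge2$, the same argument applies to $\sigma''$.
\end{proof}

\begin{Lemma}\label{steinberg}
Let $\tau=\theta\oplus\theta$. Then $\Lambda_j\cong\om^{\kappa-(p-1)d_j}(-\infty)/\varpi$, with the Hecke action twisted by $\theta$. The integers $d_j$ are non-decreasing, with $d_{j+1}\le d_j+2$. A positive integer occurs among them if and only if it is not divisible by $p+1$.
\end{Lemma}

\begin{proof}
The twist does not change the bundles, so let $\theta=1$. We take for $\Theta$ the Steinberg summand of the permutation module on $\mathbb P^1(\mathbb F_p)$. Away from the supersingular points $\Lambda_j$ is $\om^\kappa(-\infty)/\varpi$. The Hasse invariant has simple zeros, so we have to find the order of vanishing $d_j$ at a supersingular point. We may compute over $W(\bar k)$ with $\varpi=p$, since ramifying the coefficients only repeats each $\Lambda_j$.

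Let $A_0=W(\bar k)\br u$ be the local ring of $C$. The group $\mu_{p^2-1}$ acts on $u$ by a character $\xi$ of order $p+1$. The local ring $A_1$ at level $\Gamma_0(p)$ has parameters $\alpha,\beta$ such that $\alpha\beta/p$ is a unit and $u\equiv\alpha^p+\beta\bmod p$ \cite[Ch.~13]{KM}. We omit the factor $\om^\kappa$, so that $\cE_0=A_1/A_0$. Then $\Lambda_j=u^{d_j}\bar k\br u$, and $\cS_j$ is a subspace of $\bar k(\!(\alpha)\!)/\bar k(\!(\alpha^p)\!)$. We have $d_0=1$ and $\cS_0=\bar k\br\alpha/\bar k\br{\alpha^p}$. Also $\cS_{j+1}/\cS_j\cong\Lambda_j/\Lambda_{j+1}$ has the characters $\xi^i$ with $d_j\le i<d_{j+1}$.

The fibre $\cE_0/(p,u)$ has basis $\alpha,\dots,\alpha^p$, so it contains only non-trivial characters. The same is true of $\cE_j/(p,u)$, because all $\cE_j/u$ are lattices in one representation. Since $\Lambda_j$ is a subbundle of $\cE_j/p$, we get $\xi^{d_j}\ne1$. Thus $p+1\nmid d_j$.

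Along the $\alpha$-branch, $du/p$ reduces to $\nu=\alpha^{p-1}d\alpha+dh$, where $h$ has a simple pole. The derivation $d/du$ respects the splitting $\cE'\oplus\cE''$ after inverting $p$. So $p\,d/du$ maps $\cE_{j+1}$ to $\cE_j$, and differentiation induces equivariant maps
\[d\colon\cS_{j+1}\to\cS_j\,\nu.\]
They are injective, because the Cartier operator does not kill $\nu$. The cokernel of $d\colon\cS_0\to\cS_0\nu$ is
\[\alpha^{-2}\bar k\br\alpha\,d\alpha\big/\big(d\bar k\br\alpha+\bar k\br{\alpha^p}\nu\big).\]
It has basis $\alpha^{-1}d\alpha$, $\alpha^{p-1}d\alpha$, with characters $1$ and $\xi$. Since $\nu$ has character $\xi$, additivity shows that for $d_{j+1}>d_j$ the cokernel of $\cS_{j+1}\to\cS_j\nu$ has character
\[1-\sum_{d_j<i<d_{j+1}}\xi^i.\]
This must be effective. So at most one value is skipped at a time, and it is divisible by $p+1$.

Finally, the $d_j$ do not depend on $\kappa$. If they were bounded above, then for large $\kappa$ we would have $H^1(\cE_j)=0$ and $H^0(\Lambda_j)\ne0$ for all $j\ge j_*$, contradicting \eqref{bounded}.
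\end{proof}

\begin{Proposition}\label{choice}
\textup{(i)} In case \textup{(i)} of Theorem \ref{main1} there is $j$ with $H^1(\cE_j)_\mm=0$ and $H^0(\Lambda_j)_\mm=0$. For the types of Theorem \ref{main2} there is moreover a lattice $\cD(\bt)$ with $H^0(\cE_j/\varpi)_\mm=H^0(\cS(\cD(\bt)))_\mm$.

\textup{(ii)} In the remaining case there are $j<j'$ with $H^1(\cE_j)_\mm=0$, $H^0(\Lambda_{j'})_\mm=0$ and $\Lambda_i\cong\om(-\infty)/\varpi$ for $j\le i<j'$.
\end{Proposition}

\begin{proof}
If $\sigma''=0$, all $\Lambda_j$ vanish and we take $j=j_*$. In general, the vanishing of $H^1(\cE_j)_\mm$ and $H^1(\Lambda_j)_\mm$ implies that of $H^1(\cE_{j+1})_\mm$. If $\tau$ is irreducible, then $H^0(\Lambda_j)_\mm\ne0$ implies $H^1(\Lambda_j)_\mm=0$ by Proposition \ref{forms}. So we can take the first $j\ge j_*$ with $H^0(\Lambda_j)_\mm=0$, which exists by \eqref{bounded}.

Let $\tau=\theta\oplus\theta$ and put $w_j=\kappa-(p-1)d_j$. Suppose $\theta\ne1$. Then $\theta\oplus\theta$ and its inverse do not occur on inertia in weights $\le p+1$ \cite[Thms.~2.5, 2.6]{Ed}. So $H^0(\Lambda_j)_\mm=0$ for $w_j\le p+1$, and by duality $H^1(\Lambda_j)_\mm=0$ for $w_j\ge1-p$. Take the first $j\ge j_*$ with $w_j\le p+1$. Since $w_{j-1}-w_j\le2(p-1)$, one of $H^1(\Lambda_j)_\mm$ and $H^0(\Lambda_{j-1})_\mm$ vanishes. By \eqref{layers}, one of $\cD_j$ and $\cD_{j-1}$ serves as $\cD(\bt)$.

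Suppose $\theta=1$. Then $H^1(\Lambda_j)_\mm=0$ for $w_j\ge2$ and $H^0(\Lambda_j)=0$ for $w_j\le0$. Lemma \ref{vanish} gives $H^1(\Lambda_{j_*-1})=0$, so $w_{j_*-1}\ge2$. Let $j$ and $j'$ be the first indices with $w_j\le1$ and $w_{j'}\le0$. By Lemma \ref{steinberg}, $j=j'$ if and only if $p+1$ divides $b/(p-1)$.
\end{proof}

\section{Patching}
Let $\rho$ be trivial. We identify it with $\bar\varrho|_{G_{\Qp}}$ by an unramified twist. Let $R_Q$ classify the deformations of $\bar\varrho$ that have quadratic determinant, are unramified outside $NpQ$, and have inertia of order $2$ at $\ell_1$ and $\ell_2$. Let $R_Q^\square$ be its version framed at $p$. By \cite[Thm.~2.49]{DDT} and \cite[Prop.~3.2.5]{Ki3} there are an integer $g$ and sets $Q_i$ of $g+1$ primes congruent to $1$ modulo $p^i$, such that each $R^\square_{Q_i}$ is a quotient of $R_\infty=R_\rho\br{x_1,\dots,x_g}$. Let $S_\infty$ be the power series ring over $\OO$ in $g+1$ variables for $\Delta_Q$ and $3$ framing variables. It has the same dimension $d=g+5$ as $R_\infty(\bt)=R_\rho(\bt)\br{x_1,\dots,x_g}$.

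Put
\[M_{j,Q}=H^0(C_Q,\cE_j\otimes L/\OO)_\mm^\vee.\]
After twisting to normalize the determinant, the Hecke algebra acts on this module through a quotient of $R_Q$. In characteristic $0$ this is local-global compatibility, compare \cite[\S4]{DDT}. Torsion classes lift to characteristic $0$ after multiplication by a high power of the Hasse invariant.

As $C_Q\to C_{0,Q}$ is \'etale, $R\Gamma(C_Q,\cE_j)_\mm$ is a perfect complex of $\OO[\Delta_Q]$-modules in degrees $0$ and $1$. So $M_{j,Q}$ has a presentation with $r_0$ generators and $r_1$ relations, where
\[r_i=\dim H^i(C_{0,Q},\cE_j/\varpi)_\mm,\qquad r_0-r_1=\mu(\bt).\]
When $r_0$ is bounded, patching along an ultrafilter \cite[\S9]{Sch} gives an $R_\infty$-module $M_j$. The ring $S_\infty$ acts on it through $R_\infty$, and it has a presentation of the same shape over $S_\infty$. This construction is functorial and right exact. We use it in two situations.
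\begin{enumerate}
\item[(A)] If $H^1(\cE_j)_\mm=0$, then $r_1=0$. So $M_j$ is free of rank $\mu(\bt)$ over $S_\infty$, and it is an $R_\infty(\bt)$-module.
\item[(B)] If $H^0(\Lambda_j)_\mm=0$, then $H^0(\cE_j/\varpi)_\mm$ embeds into $H^0(\cS_j)_\mm$. By Proposition \ref{forms}, $r_0$ is bounded and $M_j$ is cyclic over $R_\infty$.
\end{enumerate}

\begin{Lemma}\label{faithful}
Let $M$ be a cyclic $R_\infty(\bt)$-module that is finite and torsion-free of rank $\mu(\bt)$ over $S_\infty$. Then $M\cong R_\infty(\bt)$ and $\mu(\bt)=m(\bt)\mu(\bt_1)$.
\end{Lemma}

\begin{proof}
This is the multiplicity argument of \cite{Ki2}. The cycle $z(\rho)$ is reduced and irreducible \cite{Sa1}. Let $e$ be the multiplicity of its pullback to $R_\infty$ with respect to $\mm_{S_\infty}$. Applying (A) to $\bt_1$ shows that $e$ is finite and $e\le\mu(\bt_1)$.

By Eichler-Shimura, $2\mu(\bt)$ is the dimension of the $\mm$-part of the cohomology of $\Gamma$ with coefficients given by the reduction of $\sigma(\mathbf w,\tau)$. This is an exact functor of the coefficients, since $\mm$ is not Eisenstein. Hence
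\[\mu(\bt)\ge m(\bt)\mu(\bt_1)\ge m(\bt)e.\]
The left hand side is the multiplicity of $M/\varpi$. By \eqref{BM}, the right hand side is that of $R_\infty(\bt)/\varpi$. So equality holds, and $M$ is supported on every component of the reduced, equidimensional ring $R_\infty(\bt)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Remark \ref{trivial} and Proposition \ref{ps} we may assume that we are in the present setting. In case (i) of Proposition \ref{choice}, the module $M_j$ satisfies (A) and (B). So $R_\infty(\bt)\cong M_j$ is Cohen-Macaulay.

Now assume case (ii), and put $\mathfrak u=(\varpi,X)\subset R_\infty$. Then $R_\infty/\mathfrak u$ is a domain of dimension $d-2$. The Galois representation over the Hecke algebra of Katz forms of weight one is unramified at $p$ \cite[Thm.~1.1]{CS}. Hence $\mathfrak u$ kills the framed version of $H^0(\om(-\infty)/\varpi)_\mm$. By Serre duality and the Atkin-Lehner involution, the same holds for $H^1$. The sequence
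\[0\to\cE_{j'}/\cE_j\to\cE_j\otimes L/\OO\to\cE_{j'}\otimes L/\OO\to0\]
thus gives maps $M_{j',Q}\to M_{j,Q}$ whose framed kernel and cokernel are killed by $\mathfrak u^{j'-j}$. Such maps have inverses up to any element of $\mathfrak u^{2(j'-j)}$, and these inverses can be patched too. So the kernel and cokernel of $M_{j'}\to M_j$ are supported in $V(\mathfrak u)$. The cokernel $\mathcal N$ is non-zero, because $\phi_Q\in H^0(\Lambda_j)_\mm$ for all $Q$.

It follows that $M_{j'}$ has rank $r_0-r_1$ over $S_\infty$. Its presentation is therefore injective, and its depth is at least $d-1$. It has no submodule of dimension $\le d-2$, so it embeds into $M_j$. By (A), (B) and Lemma \ref{faithful} we obtain an exact sequence
\[0\to R_\infty(\bt)\to M_j\to\mathcal N\to0.\]
Here $\mathcal N$ has depth at least $d-2$, so it is Cohen-Macaulay with support $V(\mathfrak u)$. Hence $\Ext^3_{R_\rho}(R_\rho(\bt),R_\rho)$ has support $\Zur$ and the higher $\Ext$ groups vanish. This is assertion (ii) of the theorem.
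\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Again we may take $\rho$ trivial. By the previous proof and Proposition \ref{choice}, the ring $R_\infty(\bt)/\varpi$ is obtained by patching the duals of the spaces $H^0(C_Q,\cS(\cD(\bt)))_\mm$. On $C_{0,Q}$ the corresponding space has dimension $\mu(\bt)=m(\bt)\mu(\bt_1)$. So $m(\cD(\bt))=m(\bt)$ by Proposition \ref{forms}(ii).

Suppose that $m(\bt)<m(\bt')$, or that $m(\bt)=m(\bt')$ and the two lattices are of the same kind in Lemma \ref{chain}. Then the relevant part of $\cD(\bt)$ lies in $\cD(\bt')$. Proposition \ref{forms}(iii) gives a surjection of $R_\infty$-modules $R_\infty(\bt')/\varpi\to R_\infty(\bt)/\varpi$, hence an inclusion of special fibres. Since kind (2) occurs only when $2p\mid m$, the theorem follows.
\end{proof}

\begin{Remark}\label{open}
Theorem \ref{main2} cannot hold for all types. For $\mathbf w=(0,1)$ and $\tau$ the Teichm\"uller lift of $1\oplus\omega^{-1}$ we have $m(\bt)=n(\bt)=1$. So for trivial $\rho$ the special fibre has an embedded component, whereas that of $\bt_1$ has none. We do not know whether the theorem extends to the other types with $n(\bt)=0$. We have not decided whether $R_\rho(\bt)$ is Cohen-Macaulay when $n(\bt)=2$ and $\rho\otimes\chi^{-1}$ is ramified. Finally, for scalar $\tau$ our results concern the potentially semi-stable ring and not its potentially crystalline quotient. For all other $\tau$ these two rings coincide.
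\end{Remark}

\end{document}
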